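\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}{Example}
\newtheorem{assmp}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tsp}{\mathsf{T}}
\newcommand{\rN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}[1]{\mathbb{R}^{#1}}

\begin{document}

\title{A Factorization Proof of Uniform Coverage Near Singular Information and
Boundary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
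\maketitle

\onehalfspacing

\begin{abstract}
\noindent Ekvall and Bottai showed that a continuous extension of the score
statistic gives confidence regions whose coverage is asymptotically correct
uniformly on compact sets, including sets on which the Fisher information can be
singular. We give a short, self-contained proof. It rests on one fact: locally,
the score of each observation is a non-random matrix, the same for all
observations, times a random vector with bounded moments and a uniformly
positive definite covariance matrix. The non-random matrix cancels from the
statistic, and Lyapunov's theorem then applies at singular and non-singular
points alike. With third moments, the same argument bounds the coverage error by
a multiple of $n^{-1/2}$.
\end{abstract}

\section{Introduction}

When the scale parameter of a random effect is zero, its score typically
vanishes for every dataset and the Fisher information is singular. Near such
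points, which are called critical, the usual approximations for Wald and
likelihood ratio statistics break down \citep{Rotnitzky2000, Bottai2003}. For a
scalar parameter, \citet{Bottai2003} showed that the score statistic
standardized by expected information is unaffected. \citet{EB2022}, henceforth
EB, proved this for parameters of any dimension, information of any rank, and
independent observations that need not have a common distribution. Their main
theorem says that the region $\mathcal{R}_n(\alpha)$ obtained by inverting a
continuous extension of the statistic satisfies
\begin{equation}\label{eq:cover}
  \lim_{n\to\infty}\sup_{\theta\in C}
  \left\vert \pr_\theta\{\theta\in\mathcal{R}_n(\alpha)\}-(1-\alpha)\right\vert=0
\end{equation}
for every compact subset $C$ of the parameter set. Our aim is a simpler proof of
that theorem.

The proof in EB works along sequences of non-critical points. The score is
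rotated by eigenvectors that depend on the sample size and rescaled by constants
that depend on the sequence. Three further arguments are then needed. Skorokhod's
representation gives convergence of the rescaled covariance matrices. A proof by
contradiction, through subsequences of the eigenvectors, keeps those matrices
from degenerating. Finally, a diagonal argument carries the limit law over to
critical points.

We replace this construction by a single identity,
\[
  s^i(\theta;y_i)=A(\theta)\,u^i(\theta;y_i),
\]
for the score $s^i$ of the $i$th observation. It holds on a whole neighborhood,
critical points included. The matrix $A$ is non-random and contains all of the
singularity, while the $u^i$ behave like scores in a regular model. The main
point is that one $A$ serves every observation, which follows because a
decreasing chain of subspaces of $\R{d}$ is eventually constant. The assumed
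comparison between information matrices then passes to the $u^i$ by canceling
$A$. None of the three arguments above is needed, and the only limit theorem we
use is Lyapunov's.

Several ingredients are borrowed. The coordinatewise Taylor expansion of the
score, the invariance of the statistic under linear maps, and the use of
Lyapunov's condition are all in EB. Replacing a vanishing score by higher
derivatives is older \citep{LeeChesher1986, Rotnitzky2000, Bottai2003}, and
dividing a function by a coordinate through an integral remainder is Hadamard's
lemma. \citet{AG2019} likewise obtain uniform size under singularity from bounds
on moments of order greater than two, for Anderson--Rubin tests. Among later
papers, \citet{EB2025} give finite-sample bounds for normal linear mixed models
with invertible information. \citet{SE2026} treat nuisance parameters; they
assume asymptotic normality of the standardized score and refer to EB for
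singular points. We know of no other proof of the general theorem.

Section \ref{sec:general} contains the assumptions and the proof, and Section
\ref{sec:final} some comments on them. The following special case of an example
in EB shows the cancellation on which the proof is modeled.

\begin{exm}\label{ex:normal}
Let the $Y_i$ be independent and $\rN(0,1+\theta^2)$, $\theta\geq0$. Then
\[
  s^i(\theta;Y_i)=\theta\,u^i(\theta;Y_i),\qquad
  u^i(\theta;Y_i)=\frac{Y_i^2-1-\theta^2}{(1+\theta^2)^2}.
\]
The information vanishes at $\theta=0$, but the variance of $u^i$, which is
$2/(1+\theta^2)^2$, does not. The score statistic is the square of the
standardized sum of the $u^i$, and nothing special happens to that sum at
$\theta=0$.
\end{exm}

\section{Inference near critical points}\label{sec:general}

\subsection{Definitions and assumptions}

Let $Y_1,Y_2,\dots$ be independent random vectors, where $Y_i$ has density
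$f^i_\theta$ with respect to a measure $\gamma_i$ and
$\theta\in\Theta\subseteq\R{d}$. Write $\ell^i(\theta;y_i)=\log
f^i_\theta(y_i)$, let $s^i=\nabla\ell^i$ be its gradient in $\theta$, and let
$\nabla_j^l$ denote $l$-fold differentiation in $\theta_j$. We omit the data
argument when it is random, so that $s^i(\theta)=s^i(\theta;Y_i)$. Put
$\cI^i(\theta)=\cov_\theta\{s^i(\theta)\}$, $s_n=\sum_{i\leq n}s^i$, and
$\cI_n=\sum_{i\leq n}\cI^i$. A point $\theta$ is \emph{critical} if
$\cI_n(\theta)$ is singular. At all other points the score statistic is
\begin{equation}\label{eq:stat}
  T_n(\theta;y^n)=s_n(\theta;y^n)^\tsp\cI_n(\theta)^{-1}s_n(\theta;y^n),
  \qquad y^n=(y_1,\dots,y_n).
\end{equation}
The symbol $\preceq$ denotes the positive semi-definite order. The assumptions
are those of EB, with the same numbering.

\begin{assmp}\label{a:null}
For each $i$, the null sets of the distribution of $Y_i$ do not depend on
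$\theta$.
\end{assmp}

\begin{assmp}\label{a:deriv}
To each $\theta'\in\Theta$ there correspond an open ball $B\subseteq\R{d}$ with
center $\theta'$, an integer $k\geq2$, a number $\delta>0$, and sets $\cY_i$ of
probability one with the following property. The function $\ell^i$, extended to
$B$ if necessary, has partial derivatives in $\theta$ of orders $1,\dots,k$ that
are jointly continuous on $B\times\cY_i$, and each such derivative
$\partial\ell^i$ satisfies
\begin{equation}\label{eq:moment}
  \sup_i\ \sup_{\theta\in B\cap\Theta,\ \tilde\theta\in B}
  \E_\theta\vert\partial\ell^i(\tilde\theta)\vert^{2+\delta}<\infty.
\end{equation}
\end{assmp}

\begin{assmp}\label{a:order}
For some continuous $c_1,c_2:\Theta\to(0,\infty)$, the inequalities
$c_1\cI^1\preceq\cI^i\preceq c_2\cI^1$ hold on $\Theta$ for all $i$.
\end{assmp}

Under Assumption \ref{a:order}, the set of critical points is the same for all
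$n$.

\begin{assmp}\label{a:pd}
Let $\theta'\in\Theta$ and $n\geq1$, and let $B$ and $k$ be as in Assumption
\ref{a:deriv}. There are orthonormal eigenvectors $v_1,\dots,v_d$ of
$\cI_n(\theta')$ and integers $k_1,\dots,k_d\in\{1,\dots,k\}$, all of which may
depend on $\theta'$ and $n$, such that:
\begin{enumerate}
\item[(i)] the vector $\tilde s_n(\theta')$ with elements
  $v_j^\tsp\nabla_j^{k_j-1}s_n(\theta')$ has a positive definite covariance
  matrix $\tilde\cI_n(\theta')$ under $\theta'$;
\item[(ii)] $v_j^\tsp\nabla_j^l s_n(\tilde\theta)=0$ almost surely whenever
  $0\leq l\leq k_j-2$, $\tilde\theta\in B$, and $\tilde\theta_j=\theta'_j$.
\end{enumerate}
\end{assmp}

EB also list the restriction $k_j\leq d$, which we do not need.

\begin{assmp}\label{a:dense}
Every point of $\Theta$ is a limit of non-critical points.
\end{assmp}

Throughout, $s^i$ is understood to be a true score, and not the gradient of an
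arbitrary extension. Precisely, either the extensions in Assumption
\ref{a:deriv} are log-densities, or the gradient is determined by the model: for
a dense set of $\theta\in\Theta$, the \emph{tangent directions}, meaning the
limits of $h/\Vert h\Vert$ as $h\to0$ with $\theta+h\in\Theta$, span $\R{d}$.
The latter is automatic if $\Theta$ lies in the closure of its interior. This
convention serves only to give $\E_\theta s^i(\theta)=0$, an identity on which
EB also rely, and everything below holds whenever that identity
does.\footnote{Some such convention is necessary. Take $\Theta=\{0\}$,
$Y_i\sim\rN(0,1)$, and the extension
$\ell^i(\theta;y)=\ell^i(0;y)+\theta(y+1)$. The five assumptions hold formally,
yet $T_n(0)\to\infty$ almost surely.}

\subsection{Continuous extension}

The confidence region is defined through the extension in the next theorem.

\begin{thm}\label{thm:cont}
Under Assumptions \ref{a:null}--\ref{a:dense}, for each $n$ there is a set
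$\cY^n$ of probability one such that \eqref{eq:stat} extends to a continuous
function on $\Theta\times\cY^n$.
\end{thm}

The extension is also denoted by $T_n$; by Assumption \ref{a:dense}, it is
unique up to a null set of $y^n$. The proof uses two lemmas. The first records
two standard facts, which we prove for completeness.

\begin{lem}\label{lem:standard}
Suppose Assumptions \ref{a:null} and \ref{a:deriv} hold, and fix $i$ and $B$.
\begin{enumerate}
\item[(a)] Let $g$ be a continuous function on $(B\cap\Theta)\times\cY_i$ with
  $\sup_{\theta}\E_\theta\vert g(\theta)\vert^{1+\eta}<\infty$ for some
  $\eta>0$. Then $\theta\mapsto\E_\theta g(\theta)$ is continuous on
  $B\cap\Theta$.
\item[(b)] $\E_\theta s^i(\theta)=0$ on $B\cap\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Truncating $g$ at $\pm K$ changes its expectation by at most
$K^{-\eta}\E_\theta\vert g(\theta)\vert^{1+\eta}$, which tends to zero uniformly
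as $K\to\infty$. We may thus assume $\vert g\vert\leq K$. By Fatou's lemma, both
functions $K\pm\E_\theta g(\theta)=\int_{\cY_i}(K\pm g)f^i_\theta\,\dd\gamma_i$
are lower semicontinuous, so $\E_\theta g(\theta)$ is continuous.

(b) By (a), $\mu(\theta)=\E_\theta s^i(\theta)$ is continuous. For $\theta$ and
$\theta+h$ in $B\cap\Theta$, the inequality $\log x\leq x-1$ gives
$\E_\theta\{\ell^i(\theta+h)-\ell^i(\theta)\}\leq0$. Taylor's formula and
\eqref{eq:moment} turn this into $h^\tsp\mu(\theta)\leq K\Vert h\Vert^2$ for a
constant $K$. If the extensions are log-densities, this holds for all small $h$,
and so $\mu(\theta)=0$. Otherwise, exchange the two points to get
$h^\tsp\mu(\theta+h)\geq-K\Vert h\Vert^2$. Dividing by $\Vert h\Vert$ and
letting $h\to0$ shows that $\mu(\theta)$ is orthogonal to every tangent
direction. Hence $\mu=0$ on a dense set, and therefore everywhere.
\end{proof}

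The second lemma is the factorization.

\begin{lem}\label{lem:factor}
Under Assumptions \ref{a:null}--\ref{a:dense}, each $\theta'\in\Theta$ has a
neighborhood $N$, open in $\Theta$, on which
\begin{equation}\label{eq:factor}
  s^i(\theta;y_i)=A(\theta)\,u^i(\theta;y_i),\qquad i=1,2,\dots,
\end{equation}
for $y_i$ in a set of probability one not depending on $\theta$. Here $A(\theta)$
is a non-random $d\times d$ matrix, $u^i$ is jointly continuous, and
$\Sigma^i(\theta)=\cov_\theta\{u^i(\theta)\}$ is continuous. Moreover, there are
$\epsilon,M\in(0,\infty)$ such that, for all $i$ and $\theta\in N$,
\begin{equation}\label{eq:regular}
  \E_\theta u^i(\theta)=0,\qquad
  \E_\theta\Vert u^i(\theta)\Vert^{2+\delta}\leq M,\qquad
  \Sigma^i(\theta)\succeq\epsilon I_d.
\end{equation}
\end{lem}

\begin{proof}
Translate so that $\theta'=0$. For $\theta\in B\cap\Theta$ and $t\in[0,1]$, let
$\theta^{j,t}\in B$ be $\theta$ with its $j$th element multiplied by $t$.

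\emph{Step 1: one basis for all observations.} For $1\leq j\leq d$ and
$0\leq l\leq k-2$, consider the linear subspace
\[
  L_n^{jl}=\left\{v\in\R{d}:
  \var_{\theta'}\{v^\tsp\nabla_j^l s_n(\theta^{j,0})\}=0
  \text{ for all }\theta\in B\cap\Theta\right\}.
\]
Variances of independent terms add, so $L_n^{jl}\supseteq L_{n+1}^{jl}$.
Dimensions can drop only finitely often, so there is an $m$ with
$L_n^{jl}=L_m^{jl}$ for all $n\geq m$ and all $j,l$. Take the $v_j$ and $k_j$
that Assumption \ref{a:pd} provides for $n=m$. If $l\leq k_j-2$, then condition
(ii) puts $v_j$ in $L_m^{jl}$, and hence in every $L_n^{jl}$. For those $l$,
therefore, $v_j^\tsp\nabla_j^l s^i(\theta^{j,0})$ is almost surely constant for
\emph{every} $i$.

\emph{Step 2: division.} Taylor's formula in the $j$th coordinate reads
\begin{equation}\label{eq:taylor}
  v_j^\tsp s^i(\theta)
  =\sum_{l=0}^{k_j-2}\frac{\theta_j^l}{l!}\,v_j^\tsp\nabla_j^l s^i(\theta^{j,0})
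  +\frac{\theta_j^{k_j-1}}{(k_j-1)!}\,w^i_j(\theta),
\end{equation}
where $w^i_j=v_j^\tsp s^i$ if $k_j=1$, and otherwise
\[
  w^i_j(\theta)=\int_0^1(k_j-1)(1-t)^{k_j-2}\,
  v_j^\tsp\nabla_j^{k_j-1}s^i(\theta^{j,t})\,\dd t.
\]
The sum in \eqref{eq:taylor} is non-random by Step 1, and the left-hand side has
mean zero by Lemma \ref{lem:standard}(b). Subtracting expectations thus gives
\eqref{eq:factor}, almost surely for each $\theta\in B\cap\Theta$, with
\[
  u^i(\theta)=w^i(\theta)-\E_\theta w^i(\theta),\qquad
  A(\theta)=[v_1,\dots,v_d]\,\diag\{\theta_j^{k_j-1}/(k_j-1)!\}_{j=1}^d.
\]
Each $w^i_j$ is an average of derivatives covered by Assumption \ref{a:deriv}.
It is therefore jointly continuous and, by Jensen's inequality and
\eqref{eq:moment}, its absolute moment of order $2+\delta$ is bounded in $i$ and
$\theta$. This gives the constant $M$. Lemma \ref{lem:standard}(a), applied to
the elements of $w^i$ and then of $u^i(u^i)^\tsp$, shows that $u^i$ and
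$\Sigma^i$ are continuous. Both sides of \eqref{eq:factor} being continuous in
$\theta$, the union of the exceptional null sets over a countable dense set of
$\theta$ serves for all $\theta$.

\emph{Step 3: cancellation.} By Assumption \ref{a:order},
$\cI^i\succeq c_1\cI^1\succeq c_1\cI_m/(mc_2)$, and by \eqref{eq:factor},
$\cI^i=A\Sigma^iA^\tsp$ for all $i$. At a non-critical point $A$ must be
invertible, and canceling it leaves
\[
  \Sigma^i(\theta)\succeq\frac{c_1(\theta)}{m\,c_2(\theta)}
  \{\Sigma^1(\theta)+\dots+\Sigma^m(\theta)\}.
\]
By continuity and Assumption \ref{a:dense}, this holds on all of $B\cap\Theta$.
The right-hand side is continuous and free of $i$. At $\theta'$ it is a positive
multiple of $\tilde\cI_m(\theta')$, because
$\sum_{i\leq m}w^i(\theta')=\tilde s_m(\theta')$. It is thus positive definite at
$\theta'$, and at least $\epsilon I_d$ on some neighborhood $N$ for some
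$\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
On a neighborhood $N$ from Lemma \ref{lem:factor}, define
\begin{equation}\label{eq:Z}
  Z_n(\theta;y^n)=\Big\{\sum_{i=1}^n\Sigma^i(\theta)\Big\}^{-1/2}
  \sum_{i=1}^n u^i(\theta;y_i).
\end{equation}
Then $\Vert Z_n\Vert^2$ is jointly continuous, and at non-critical points it
equals \eqref{eq:stat} because $A$ cancels. Cover $\Theta$ by countably many such
neighborhoods, and let $\cY^n$ be the intersection of their sets of probability
one. Where two neighborhoods overlap, their functions $\Vert Z_n\Vert^2$ agree
for a dense set of $\theta$, and hence for all. Together they define the
extension.
\end{proof}

\subsection{Asymptotic uniform coverage probability}

Let $q_{d,1-\alpha}$ be the $1-\alpha$ quantile of $\chi^2_d$, and put
$\mathcal{R}_n(\alpha)=\{\theta\in\Theta:T_n(\theta)\leq q_{d,1-\alpha}\}$. The
following is the main result of EB, their Theorem 2.4.

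\begin{thm}\label{thm:main}
If Assumptions \ref{a:null}--\ref{a:dense} hold, then so does \eqref{eq:cover},
for every $\alpha\in(0,1)$ and non-empty compact $C\subseteq\Theta$. In
particular,
$\inf_{\theta\in C}\pr_\theta\{\theta\in\mathcal{R}_n(\alpha)\}\to1-\alpha$.
\end{thm}

We use Lyapunov's theorem in the following form, a special case of
\citet[Proposition 2.27]{vdV1998}. For each $n$, let $X_{n1},\dots,X_{nn}$ be
independent, centered random vectors whose covariance matrices sum to $I_d$. If
$\sum_i\E\Vert X_{ni}\Vert^{2+\delta}\to0$ for some $\delta>0$, then
$\sum_iX_{ni}$ tends in distribution to $\rN(0,I_d)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finitely many of the neighborhoods in Lemma \ref{lem:factor} cover $C$, so it is
enough to prove \eqref{eq:cover} with one of them, $N$, in place of $C$. Choose
$\theta_n\in N$ within $1/n$ of attaining the supremum; these points may be
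critical and need not converge. Under $\theta_n$, the $n$ summands $X_{ni}$ of
$Z_n(\theta_n)$ in \eqref{eq:Z} are independent and centered, their covariance
matrices sum to $I_d$, and by \eqref{eq:regular},
\begin{equation}\label{eq:lyap}
  \sum_{i=1}^n\E_{\theta_n}\Vert X_{ni}\Vert^{2+\delta}
  \leq nM(n\epsilon)^{-1-\delta/2}\to0.
\end{equation}
Hence $T_n(\theta_n)=\Vert Z_n(\theta_n)\Vert^2$ tends in distribution to
$\chi^2_d$, and
$\pr_{\theta_n}\{T_n(\theta_n)\leq q_{d,1-\alpha}\}\to1-\alpha$.
\end{proof}

Because the bound in \eqref{eq:lyap} holds for every $n$, it also gives a rate,
which EB do not provide.

\begin{corol}\label{cor:rate}
If, in Theorem \ref{thm:main}, Assumption \ref{a:deriv} holds with $\delta=1$ at
each point of $C$, then the supremum in \eqref{eq:cover} is at most $Kn^{-1/2}$,
for a $K<\infty$ depending on neither $n$ nor $\alpha$.
\end{corol}

\begin{proof}
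For independent, centered $X_{ni}$ whose covariance matrices sum to $I_d$,
\citet[Theorem 1.1]{Raic2019} shows that the probabilities of a measurable convex
set under the law of $\sum_iX_{ni}$ and under $\rN(0,I_d)$ differ by at most
$(42d^{1/4}+16)\sum_i\E\Vert X_{ni}\Vert^3$. Apply this to centered balls. On
each of the finitely many $N$ covering $C$, the sum of moments is at most
$M\epsilon^{-3/2}n^{-1/2}$, as in \eqref{eq:lyap}.
\end{proof}

In Example \ref{ex:normal}, the proof of Lemma \ref{lem:factor} at $\theta'=0$
has $m=1$, $v_1=1$, and $k_1=2$, and it returns the factorization displayed
there. All moments are locally bounded, so Corollary \ref{cor:rate} applies.

\section{Final remarks}\label{sec:final}

Theorem 2.1 of EB also gives a formula for the extension, and does without
Assumption \ref{a:order}. Neither refinement is needed for Theorem
\ref{thm:main}, but both follow from Step 2. Fix $n$ and $\theta'$, and carry out
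that step for $i\leq n$ only, with the $v_j$ and $k_j$ belonging to this $n$. The
conclusion of Step 1 then holds for those $i$ by condition (ii) and independence.
The matrix $\sum_{i\leq n}\Sigma^i$ equals $\tilde\cI_n(\theta')$ at $\theta'$
and so is positive definite nearby, which is all that the proof of Theorem
\ref{thm:cont} requires. Summing \eqref{eq:taylor} over $i\leq n$ and using
condition (ii) gives $s_n=A\sum_{i\leq n}w^i$. Thus $\sum_{i\leq n}w^i$ has mean
zero at non-critical points and, by continuity, at $\theta'$. It follows that
$\sum_{i\leq n}u^i(\theta')=\tilde s_n(\theta')$ and, almost surely,
\[
  T_n(\theta')=\tilde s_n(\theta')^\tsp\tilde\cI_n(\theta')^{-1}
  \tilde s_n(\theta').
\]

The proof uses less than Assumption \ref{a:pd} offers. The $v_j$ need not be
eigenvectors, or orthonormal: any basis will do, with $[v_1,\dots,v_d]$ replaced
by its inverse transpose in the definition of $A$. Condition (ii) is needed only
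at the points $\theta^{j,0}$, which are also the points at which EB apply it. For
identically distributed observations one can take $m=1$, and Steps 1 and 3
reduce to the remark that $\Sigma^1$ is positive definite near $\theta'$.

The constant $\epsilon$ comes from a continuity argument, so the $K$ in Corollary
\ref{cor:rate} is not explicit in general. It can be computed in models where the
factorization is available in closed form, as it is in Example \ref{ex:normal}.

\end{document}
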